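\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}~}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fail}{\textsc{fail}}
\DeclareMathOperator{\poly}{poly}

\title{Coloring a Graph Stream via Degeneracy, from First Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of coloring a massive graph with about $\kappa$ colors,
where $\kappa$ is its degeneracy. Bera, Chakrabarti, and Ghosh proved that a
random vertex partition divides the degeneracy almost evenly among its blocks.
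They deduced that one semi-streaming pass over a dynamic graph stream suffices
to find a coloring with $\kappa+o(\kappa)$ colors, even when $\kappa$ is
unknown. Their argument relies on Chernoff bounds, an expander-based sparse
recovery scheme, and a sketch for $\ell_0$ estimation.

We prove both theorems, with no loss in any bound, using none of these tools.
All three parts of the partition theorem follow from one expectation, that of
the number of monochromatic stars. The streaming algorithm keeps hash tables of
plain sums, checks each decoded answer against a single number, and returns the
best coloring that survives. The proofs use no external result beyond Markov's
inequality and the union bound.
\end{abstract}

\section{Introduction}

To color a graph is to assign colors to its vertices so that the two ends of
every edge differ. Finding the fewest colors is intractable, so one usually
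aims for a number of colors that a greedy procedure can guarantee. The best
known such number is $\Delta+1$, where $\Delta$ is the maximum degree. Assadi,
Chen, and Khanna~\cite{ACK19} showed that it can be attained by an algorithm
that sees the edges of an $n$-vertex graph once and has only $\tO(n)$ bits of
memory.\footnote{Throughout, $\tO(\cdot)$ suppresses powers of $\log n$.}

A better greedy guarantee is $\kappa+1$, where the \emph{degeneracy} $\kappa$
is the largest minimum degree of any subgraph. Bera, Chakrabarti, and
Ghosh~\cite{BCG19} proved that this guarantee needs $\Omega(n^2)$ bits in one
pass, but that $\kappa+o(\kappa)$ colors can be had with $\tO(n)$ bits. Their
plan is to split the vertices into random blocks, remember only the edges
inside blocks, and give every block its own palette. In this paper we keep that
plan and simplify both its analysis and its implementation.

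\subsection{Our Results and Techniques}

We give complete proofs of the central structural theorem of~\cite{BCG19}
(their Theorem~3.1) and of its main algorithmic consequence (their
Theorem~4.1). Table~\ref{tab:compare} compares the ingredients.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Task} & \textbf{In \cite{BCG19}} & \textbf{Here}\\
\midrule
Bound block degeneracies & Chernoff bound at each vertex & one count of stars\\
Bound block sizes & a second Chernoff bound & the same lemma, for $K_n$\\
Retrieve edges inside blocks & expander-based recovery (cited) & bucket sums and a vote\\
Detect too many edges & $\ell_0$ estimation (cited) & one checksum\\
Bound the colors, $\kappa$ unknown & analyze all guesses up to $2\kappa$ & analyze one run\\
\bottomrule
\end{tabular}
\caption{The steps of the two proofs. Everything in the last column is proved
in this paper.}
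\label{tab:compare}
\end{table}

\mypar{The Partition}
The Low Degeneracy Partition (LDP) Theorem, restated as
Theorem~\ref{thm:ldp}, bounds the degeneracies, the sizes, and the total edge
count of $\ell$ random blocks. Degeneracy is a maximum, so it does not interact
well with expectations. We replace it with a count. After a suitable
orientation, a graph of degeneracy $\kappa$ has at most $n\kappa^r$ stars with
$r$ ordered leaves, and each of these lands inside a block with probability
$\ell^{-r}$. A block of high degeneracy would contain far more stars than this
predicts. Block sizes need no separate tail bound, because they are, up to $1$,
the block degeneracies of the complete graph.

\mypar{The Algorithm}
Theorem~\ref{thm:stream} gives a one-pass algorithm for dynamic streams that
uses $\max\{\kappa+1,(1+\eps)\kappa\}$ colors and $O(\eps^{-2}n\log^4 n)$
bits.\footnote{The color bound is written $(1+O(\eps))\kappa$ in~\cite{BCG19}.
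The graph $K_{\kappa+1}$ shows that this must be read as allowing $\kappa+1$
colors, and likewise for the expression $\kappa+o(\kappa)$.}
For $\eps=1/\log n$, its update time is $\tO(1)$ and its post-processing time
is $\tO(n)$. These match the bounds of~\cite{BCG19}.

The simplification comes from never estimating anything. We try every power of
two for $\ell$, decode the edges inside the blocks with a naive decoder, and
check the answer afterwards. An answer that passes the check yields a proper
coloring, whether or not $\ell$ was well chosen. We can therefore return the
best coloring found. It remains only to exhibit \emph{one} value of $\ell$ for
which decoding succeeds and few colors are used.

\subsection{Related Work and Comparisons}

\mypar{Random Partitions}
The closest work is~\cite{BCG19}. We take from it the random partition, the use
of a degeneracy ordering to analyze it, and the geometric range of scales. Its
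query, MPC, Congested Clique, and LOCAL algorithms also rest on the LDP
Theorem, so our proof can be substituted there. We do not treat its lower
bounds.

Related partition lemmas appear in Alon and Assadi~\cite[Section~6]{AA20},
Christiansen, Nowicki, and Rotenberg~\cite[Appendix~A]{CNR23}, and Mitrovi\'c,
Pan, and Sheu~\cite[Section~5.1]{MPS26}. The shortest proof we know is the
folklore one recorded by Ghaffari and Grunau~\cite[Lemma~2.2]{GG26}. It applies
a Chernoff bound at each vertex, as~\cite{BCG19} does. It is stated only up to
a constant factor, which is too coarse for $\kappa+o(\kappa)$ colors. For a
reader who regards Chernoff bounds as free, our saving in the partition theorem
is modest. The larger saving is in the streaming theorem.

\mypar{Palette Sparsification}
Assadi and Yazdanyar~\cite{AY26} and McGregor~\cite{McG26} have simplified
sublinear $(\Delta+1)$-coloring; those results do not give bounds in terms of
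$\kappa$. Alon and Assadi~\cite{AA20} show that short random lists drawn from
$(1+\eps)\kappa$ colors admit a proper coloring. That is an existence
statement. The theorem we are after also requires handling deletions and an
unknown $\kappa$, and finding the coloring in near-linear time.

\mypar{Sources of the Techniques}
Our building blocks are classical, and our contribution is a short route
through them. Bounding a tail by counting $r$-tuples of successes is the method
of Schmidt, Siegel, and Srinivasan~\cite{SSS95}; Lemma~\ref{lem:star} applies
it to the whole graph at once. Monochromatic stars have been studied for their
own sake by Bhattacharya and Mukherjee~\cite{BM17}. Lemma~\ref{lem:recover} is
a version of a standard primitive, sparse recovery with failure detection
(see~\cite{CF14}). It reads an item off a sum and an index-weighted sum as
in~\cite{Gan07,GM11}, combines rows as Count-Sketch does~\cite{CCF04}, hashes
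by tabulation~\cite{CW79}, and checks the result with a polynomial identity
test~\cite{Sch80,Zip79}. It replaces both sketches used in~\cite{BCG19}, one of
which is taken from~\cite{GI10}.

\section{Preliminaries}\label{sec:prelim}

All graphs are simple and have vertex set $[n]=\{1,\ldots,n\}$, with $n\ge2$.
Logarithms are to base $2$. We write $\kappa(G)$ for the degeneracy of $G$.

To \emph{peel} $G$, delete a vertex of minimum degree, and repeat until nothing
is left. Let $A_v$ be the set of neighbors of $v$ that are still present when
$v$ is deleted. By the definition of degeneracy, $|A_v|\le\kappa(G)$. The
following consequence is well known~\cite{MB83}.

\begin{fact}\label{fact:peel}
A graph $G$ has at most $n\kappa(G)$ edges, and it can be properly colored with
$\kappa(G)+1$ colors in time $\tO(n+|E(G)|)$.
\end{fact}
\begin{proof}
The number of edges is $\sum_v|A_v|$. Peel $G$ using a priority queue, then
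color the vertices in reverse order of deletion, giving $v$ the least color not
used on $A_v$.
\end{proof}

A \emph{labeling} is a map $\psi\colon[n]\to[\ell]$. A random labeling chooses
its $n$ values independently and uniformly. The \emph{block} $G_i$ is the
subgraph induced by $\psi^{-1}(i)$, and a set of vertices is
\emph{monochromatic} if it lies in one block. Let $G_\psi$ be the union of the
blocks, so that $\kappa(G_\psi)=\max_i\kappa(G_i)$.

\begin{fact}\label{fact:product}
Given only $\psi$ and $G_\psi$, we can properly color $G$ with at most
$\ell\,(\kappa(G_\psi)+1)$ colors in time $\tO(n+|E(G_\psi)|)$.
\end{fact}
\begin{proof}
Let $\chi$ be the coloring of $G_\psi$ from Fact~\ref{fact:peel}, and give $v$
the color $(\psi(v),\chi(v))$. The ends of an edge of $G_\psi$ differ in the
second coordinate. The ends of any other edge differ in the first.
\end{proof}

\section{A Counting Framework for Coloring}\label{sec:framework}

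By Facts~\ref{fact:peel} and~\ref{fact:product}, the single quantity
$\kappa(G_\psi)$ controls both the number of edges we must remember and the
number of colors we use. This section shows that it is unlikely to be much more
than $\kappa(G)/\ell$.

\subsection{The Low Degeneracy Partition}

Here is the theorem of Bera, Chakrabarti, and Ghosh, with explicit values for
its constant and its error probability.

\begin{theorem}[LDP Theorem]\label{thm:ldp}
Let $G$ have degeneracy $\kappa$, let $1\le k\le n$, and let $s\ge72\,n\log n$.
Define
\[
  \ell=\lceil 2nk/s\rceil\,,\qquad \lambda=3\sqrt{\kappa\ell\log n}\,.
\]
For a random labeling $\psi\colon[n]\to[\ell]$, each of the following holds
with probability at least $1-n^{-3}$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item Provided $k\le2\kappa$, every block has degeneracy at most
  $(\kappa+\lambda)/\ell$.
\item Every block has at most $2n/\ell$ vertices.
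\item Provided $\kappa\le k\le2\kappa$, the blocks have at most $s$ edges in
  total.
\end{enumerate}
\end{theorem}

\subsection{Proof of the LDP Theorem}

All three parts come from the next lemma.

\begin{lemma}[Star Lemma]\label{lem:star}
Let $\kappa(G)\le d$, let $\psi\colon[n]\to[\ell]$ be a random labeling, and
put $\mu=d/\ell$. For $0<x\le\mu$,
\[
  \Pr\big[\kappa(G_\psi)\ge\mu+x\big]\le n\,2^{-x^2/(2\mu)}\,.
\]
\end{lemma}
\begin{proof}
Peel $G$ and put $r=\lceil x\rceil$. A \emph{star} is a tuple
$(v,u_1,\ldots,u_r)$ in which the $u_j$ are distinct members of $A_v$. There
are at most $nd^r$ stars, and each is monochromatic with probability
$\ell^{-r}$. So the number $Z$ of monochromatic stars has $\EE Z\le n\mu^r$.

Suppose that $G_\psi$ has a subgraph of minimum degree at least $\mu+x$. Let
$v$ be the first vertex of this subgraph to be deleted in the peeling of $G$.
Then at least $\mu+x$ members of $A_v$ share the label of $v$. Counting just
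the stars centered at $v$ gives
\[
  Z\;\ge\;\prod_{j=0}^{r-1}(\mu+x-j)
   \;\ge\;\mu^r\prod_{j=0}^{r-1}2^{(x-j)/\mu}
   \;=\;\mu^r\,2^{\,r(2x-r+1)/(2\mu)}
   \;\ge\;\mu^r\,2^{\,x^2/(2\mu)}\,,
\]
where we used $1+y\ge2^y$ for $0\le y\le1$, and then $x\le r\le x+1$. Markov's
inequality finishes the proof.
\end{proof}

If $\mu\ge9\log n$, then $x=3\sqrt{\mu\log n}$ is at most $\mu$, and the lemma
says that
\begin{equation}\label{eq:main}
  \kappa(G_\psi)\;\le\;\mu+3\sqrt{\mu\log n}\;\le\;2\mu
  \qquad\text{with probability at least } 1-n^{-7/2}\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
If $\ell=1$, then (i) and (ii) are trivial, and (iii) holds because
$n\kappa\le nk\le s$. Otherwise $\ell\le4nk/s$, and so $k/\ell\ge18\log n$.

When $k\le2\kappa$, we have $\mu:=\kappa/\ell\ge9\log n$, and the first
inequality in~\eqref{eq:main} is exactly~(i). When also $\kappa\le k$, the
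second inequality and Fact~\ref{fact:peel} give
$|E(G_\psi)|\le2n\mu\le2nk/\ell\le s$, which is~(iii).

For~(ii), apply Lemma~\ref{lem:star} to $K_n$, with $\mu=n/\ell\ge18\log n$ and
$x=\mu-1$. A block with more than $2\mu$ vertices is then a clique of
degeneracy more than $\mu+x$. Since $x^2/(2\mu)\ge\mu/2-1\ge8\log n$, such a
block exists with probability at most $n^{-7}$.
\end{proof}

\section{A Streaming Algorithm for Coloring}\label{sec:stream}

A \emph{dynamic graph stream} is a sequence of at most $\poly(n)$ updates
$(e,c)$, fixed in advance, where $e$ is a pair of vertices and $c=\pm1$. The
\emph{multiplicity} of $e$ is the sum of its updates. The graph $G$ consists of
the pairs whose final multiplicity is nonzero. As in~\cite{BCG19},
multiplicities may be large or negative. We identify the pair $\{u,v\}$, where
$u<v$, with the integer $(u-1)n+v\in[n^2]$.

\subsection{Recovering a Sparse Graph}

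We cannot simply store the monochromatic edges, since there may be many of them
before the deletions arrive. The following procedure takes the place of storing
them.

\begin{lemma}\label{lem:recover}
For each integer $t$ with $n\le t\le\poly(n)$, there is a one-pass procedure
$\textsc{Recover}_t$ that outputs either $\fail$ or a vector, given as a list
of its nonzero entries. On a stream with multiplicity vector $w$:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item it outputs a vector other than $w$ with probability at most $2n^{-3}$;
\item if $w$ has at most $t$ nonzero entries, it outputs $w$ with probability
  at least $1-n^{-2}$.
\end{enumerate}
It uses $O(t\log^2n)$ bits, $\tO(1)$ time per update, and $\tO(t)$ time at the
end of the stream.
\end{lemma}
\begin{proof}
We keep a table with $R=\lceil4\log n\rceil$ rows of $B=16t$ buckets.
Independently and uniformly, choose $g_i(v)\in\ZZ_B$ and $\rho_v\in[n^3]$ for
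every row $i$ and vertex $v$. In row $i$, the pair $\{u,v\}$ belongs to bucket
$g_i(u)+g_i(v)$. Each bucket maintains the sums $a=\sum w_e$ and
$b=\sum e\,w_e$ over the pairs $e$ that belong to it. We also maintain the
checksum
\[
  \Phi(w)=\sum_{\{u,v\}}w_{uv}\,\rho_u\rho_v\,.
\]
At the end, a bucket \emph{votes} for $(e,a)$ if $a\ne0$ and $e=b/a$ is a pair
belonging to that bucket. Thus each row casts at most one vote concerning a
given pair. Set $\hat w_e=a$ if $(e,a)$ receives more than $R/2$ votes, and
$\hat w_e=0$ if there is no such $a$. Output $\hat w$ if
$\Phi(\hat w)=\Phi(w)$, and $\fail$ otherwise.

We store $O(RB)$ integers of $O(\log n)$ bits each. An update changes $2R+1$ of
them, and the votes can be tallied by sorting. This gives the resource bounds.

For~(a), fix the $g_i$. This fixes $y=\hat w-w$; suppose that $y_{uv}\ne0$. As
a function of $\rho_u$, the difference $\Phi(\hat w)-\Phi(w)$ is affine, with
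slope $\sum_{v'\ne u}y_{uv'}\rho_{v'}$. Given the other weights, at most one
value of $\rho_v$ makes the slope zero. If the slope is nonzero, at most one
value of $\rho_u$ makes the difference zero. So the check passes with
probability at most $2n^{-3}$.

For~(b), fix a pair $e$. Call a row \emph{spoiled} if the bucket of $e$ in that
row contains another pair $f$ with $w_f\ne0$. Any $f\ne e$ has a vertex outside
$e$, so it shares the bucket of $e$ with probability $1/B$. Hence the rows are
spoiled independently, each with probability at most $1/16$. The probability
that at least half are spoiled is at most $2^R16^{-R/2}\le n^{-4}$. An
unspoiled row votes for $(e,w_e)$ if $w_e\ne0$, and casts no vote concerning
$e$ if $w_e=0$. So $\hat w_e=w_e$ whenever most rows are unspoiled. By a union
bound over $e$, we have $\hat w=w$ with probability at least $1-n^{-2}$, and
then the check passes.
\end{proof}

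\subsection{The Algorithm and its Analysis}

Algorithm~\ref{alg:color} needs no information about $\kappa$.

\begin{algorithm}[ht]
\caption{Coloring a dynamic graph stream in one pass}\label{alg:color}
\begin{algorithmic}[1]
\State $D\gets16\,\eps^{-2}\log n$;\quad $t\gets\lceil4Dn\rceil$
\For{each power of two $\ell\in[n]$, in parallel}
  \State choose a random labeling $\psi\colon[n]\to[\ell]$
  \State feed the updates of monochromatic pairs to a fresh copy of
    $\textsc{Recover}_t$
  \If{it outputs a vector}
    \State take the support of this vector to be $E(G_\psi)$, and color by
      Fact~\ref{fact:product}
  \EndIf
\EndFor
\State \Return the coloring with the fewest colors (or $\fail$, if there is
  none)
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:stream}
Let $0<\eps\le1$. Given a dynamic stream for a graph of unknown degeneracy
$\kappa$, a one-pass algorithm finds, with probability $1-O(n^{-2})$, a proper
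coloring with at most $\max\{\kappa+1,(1+\eps)\kappa\}$ colors. It uses
$O(\eps^{-2}n\log^4n)$ bits of space, $\tO(1)$ time per update, and
$\tO(\eps^{-2}n)$ time for post-processing.
\end{theorem}
\begin{proof}
We may assume $\eps\ge1/n$, since the color bound is already $\kappa+1$ at
$\eps=1/n$. Use Algorithm~\ref{alg:color}. It makes at most $1+\log n$ runs,
each with $t=O(\eps^{-2}n\log n)$, so the resource bounds follow from
Lemma~\ref{lem:recover} and Fact~\ref{fact:product}.

By Lemma~\ref{lem:recover}(a), with probability $1-O(n^{-2})$ no run recovers a
wrong vector, and then every coloring produced is proper. By
Lemma~\ref{lem:recover}(b), it now suffices to name one run in which, with
probability $1-O(n^{-2})$, the graph $G_\psi$ has at most $t$ edges and
$\ell\,(\kappa(G_\psi)+1)$ is within the color bound.

If $\kappa<2D$, take $\ell=1$. Then $G_\psi=G$ has at most $2Dn$ edges, and the
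run uses at most $\kappa+1$ colors.

Otherwise, take the power of two $\ell$ for which $\mu=\kappa/\ell$ lies in
$[D,2D)$. Then $1\le\log n\le\eps^2\mu/16$. By~\eqref{eq:main}, with
probability at least $1-n^{-7/2}$,
\[
  \kappa(G_\psi)+1\;\le\;\mu+\tfrac34\eps\mu+1\;\le\;(1+\eps)\mu\,.
\]
Multiplying by $\ell$ bounds the number of colors by $(1+\eps)\kappa$.
Multiplying by $n$ bounds the number of edges of $G_\psi$ by $4Dn\le t$.
\end{proof}

Setting $\eps=1/\log n$ gives $\kappa+o(\kappa)$ colors with $\tO(n)$ space and
$\tO(n)$ post-processing time.

\mypar{Streams Without Deletions}
The proof does not need the labelings of different runs to be independent. We
may therefore give each vertex one random string of $\lfloor\log n\rfloor$ bits
and use its first $j$ bits as the label for $\ell=2^j$, a device that
\cite{BCG19} employs in the Congested Clique. The graphs $G_\psi$ are then
nested, and without deletions a single edge set can serve all the runs. Start
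with $j=0$, and store the edges whose ends agree in their first $j$ bits. While
more than $t$ edges are stored, increase $j$ and discard the edges that no
longer qualify, giving up if the bits run out. At the end we know $G_\psi$
exactly for every run with $\ell\ge2^j$, and we return the best of the
resulting colorings. The run named in the proof is among these whenever it has
at most $t$ edges. This achieves the same color bound with
$O(\eps^{-2}n\log^2n)$ bits in total.

\end{document}
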